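\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spf}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Resonant absorption in thin layers]{Resonant absorption of surface waves in thin transition layers of arbitrary shape}
\author{Claude}
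\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper treats linear oscillations of a cold plasma whose density changes across a layer of thickness $2\eps$ around a smooth compact hypersurface. Both electrostatic oscillations in $\R^d$ and the magnetohydrodynamic oscillations of a flux tube of arbitrary cross-section are covered. It is proved, without symmetry assumptions, that the surface modes of the sharp interface obey an exponential decay law with an explicit rate of order $\eps$, up to an error which is small uniformly in time. For profiles which are analytic at the resonant density, the corresponding quasi-modes are shown to exist as poles of the continued resolvent.
\end{abstract}

\maketitle

\section{Introduction}

In plasma physics and in nano-optics, a density which changes rapidly near a hypersurface $\Sigma$ is commonly idealized as a jump. The idealized model has undamped surface modes. Examples are the plasmons of a metallic particle, which are governed by the Neumann--Poincar\'e operator \cite{G14,KPS07}, and the kink oscillations of a magnetic flux tube \cite{ER83}. With a continuous density the spectral picture is different, however thin the transition layer is. Barston \cite{B64} observed for stratified plasmas that the discrete modes disappear and a continuous spectrum takes their place. Sedl\'a\v{c}ek \cite{S71} explained what remains of them: the Green's function of a planar layer, continued through the continuous spectrum, has a pole close to the surface frequency. This \emph{quasi-mode} describes a damped oscillation, whose energy passes to the surface on which the local frequency of the medium agrees with that of the mode.

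The mechanism is called resonant absorption, and it is the standard explanation for the damping of coronal loop oscillations. The damping rate was computed in the thin boundary approximation for planar interfaces \cite{HY88,I78}, circular tubes \cite{GHS92,RR02}, elliptic tubes \cite{R03}, and collections of circular tubes \cite{SL15}. These computations are formal and rely on separation of variables. Whether the mechanism persists in irregular geometries was investigated numerically in \cite{T08}. In plasmonics, a first order formula for the shift and the width of a resonance of a body of general shape was derived in \cite{C17}, by postulating that the planar surface response functions of Feibelman \cite{F82} may be used locally on a curved surface.

The mathematical literature is mainly concerned with a fixed profile. Damping of Alfv\'en waves by phase mixing is proved for one-dimensional equilibria in \cite{LMZZ22,RZ17}. Limiting absorption principles at a plasma resonance are proved for slabs in \cite{DIW14} and for curved resonant interfaces in the plane in \cite{KP25}. A Fermi golden rule for analytic pseudodifferential operators of order zero is given in \cite{W22}. These results do not describe the thin layer limit. Neither does the abstract theory of resonances \cite{CGH06}, in which an embedded eigenvalue is subject to a small perturbation. Here the eigenvalue is isolated, the perturbation is not small in norm, and the continuous spectrum is created by the perturbation itself. To our knowledge, neither the existence of quasi-modes nor the damping law has been proved in any geometry where the variables do not separate.

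The present paper solves this problem. It goes beyond the results above in three respects.
\begin{itemize}
\item[(i)] The interface is any smooth compact hypersurface, possibly disconnected. The profile may vary along it and need not be monotone.
\item[(ii)] The damping law is proved for the initial value problem, with an error bound that is uniform in time, and the absorbed energy is located.
\item[(iii)] For locally analytic profiles, all poles of the continued resolvent in a disc independent of the thickness are determined to first order.
\end{itemize}

We now describe the setting. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open set with $C^\infty$-boundary $\Sigma$ and outer unit normal $\nu$, and put
\[
S_\delta:=\{y+\tau\nu(y):y\in\Sigma,\ |\tau|<\delta\}.
\]
Let $\rho_-\ne\rho_+$ be real numbers and $\rho_*:=\frac12(\rho_-+\rho_+)$. The sharp density $\rho_0$ equals $\rho_-$ in $\Omega$ and $\rho_+$ outside, and we write $N_0(s):=\rho_\pm$ for $\pm s>0$. A \emph{profile} is a Lipschitz function $N:\Sigma\times\R\to\R$ with $N(y,s)=N_0(s)$ for $|s|\ge1$. For small $\eps>0$ it defines the density
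\[
\rho_\eps(x):=\begin{cases}N(y,\tau/\eps),&x=y+\tau\nu(y)\in S_\eps,\\ \rho_0(x),&x\notin S_\eps.\end{cases}
\]
We work in one of the following two Hilbert spaces $V$ of vector fields, with inner product $\spf\cdot\cdot$ and norm $\|\cdot\|$.
\begin{itemize}
\item[(P)] $V=\{\nabla p:p\in H^1_{\rm loc}(\R^d),\ \nabla p\in L^2\}$ and $\spf uv=(u,v)_{L^2}$.
\item[(M)] $d=2$, $N>0$, $V=\{u\in L^2(\R^2;\C^2):\curl u\in L^2\}$, and, for a fixed $k>0$,
\[
\spf uv=(u,v)_{L^2}+k^{-2}(\curl u,\curl v)_{L^2}.
\]
\end{itemize}
In both cases a bounded self-adjoint operator $T_\eps$ in $V$ is defined by
\begin{equation}\label{T}
\spf{T_\eps u}{v}=\int_{\R^d}\rho_\eps\,u\cdot\overline v\,dx,\qquad \eps\ge0.
\end{equation}
In case (P), with $\rho_\eps\ge0$ the square of the plasma frequency, the equation $\partial_t^2u+T_\eps u=0$ describes electrostatic oscillations of a cold plasma. Case (M) is linearized pressureless ideal magnetohydrodynamics in a straight field of strength $B$, with axial wave number $k$, as in \cite{R03,RR02,T08}. There the transverse displacement $\xi$ solves $\rho_\eps\partial_t^2\xi=B^2(\nabla\dv\xi-k^2\xi)$, and $u=(-\xi_2,\xi_1)$ solves $T_\eps\partial_t^2u+k^2B^2u=0$. The evolution is thus given by $e^{-it\omega(T_\eps)}$ and its adjoint, with $\omega(\lambda)=\sqrt\lambda$ in case (P) and $\omega(\lambda)=-kB/\sqrt\lambda$ in case (M).

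\begin{hypothesis}\label{hyp}
The number $\lambda_0\neq\rho_*$ lies strictly between $\rho_-$ and $\rho_+$ and is an isolated eigenvalue of $T_0$ of finite multiplicity $m$. The profile $N$ is $C^\infty$ near the resonant set
\[
\mathcal R:=\{(y,s):N(y,s)=\lambda_0\},
\]
and on $\mathcal R$ one has $\partial_sN\ne0$ and $s\neq0$.
\end{hypothesis}

The condition $s\ne0$ concerns only the position of the reference surface. It holds if the layer lies on one side of $\Sigma$, and also if $\Sigma$ is the surface of mean density $\rho_*$.

Let $\Pi$ be the orthogonal projection onto $\E:=\ker(T_0-\lambda_0)$. Each $\varphi\in\E$ has smooth boundary values $\varphi^-$ from inside and $\varphi^+$ from outside. Their tangential part $\varphi_\parallel$ and the flux $D\varphi:=(\rho_\pm-\lambda_0)\varphi^\pm\cdot\nu$ do not depend on the side; see Lemma~\ref{lem_reg}. With
\begin{align*}
b_\parallel(y)&:=\int_{-1}^1\bigl(N(y,s)-N_0(s)\bigr)ds,\\
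b_\perp(y)&:=\lim_{\eta\to0+}\int_{-1}^1\Bigl(\frac1{N_0(s)-\lambda_0}-\frac1{N(y,s)-\lambda_0-i\eta}\Bigr)ds
\end{align*}
we define an operator $\Lambda$ in $\E$ by
\begin{equation}\label{Lambda}
\spf{\Lambda\varphi}{\psi}:=\int_\Sigma\bigl(b_\parallel\,\varphi_\parallel\cdot\overline{\psi_\parallel}+b_\perp\,D\varphi\,\overline{D\psi}\bigr)d\sigma .
\end{equation}
This expression has the form predicted in \cite{C17}. By the Plemelj formula, the operator $\Gamma:=-\im\Lambda$ is nonnegative and
\begin{equation}\label{Gamma}
\spf{\Gamma\varphi}{\varphi}=\pi\int_\Sigma\ \sum_{s:\,N(y,s)=\lambda_0}\frac{|D\varphi(y)|^2}{|\partial_sN(y,s)|}\,d\sigma(y).
\end{equation}
Our first main result is the damping law.

\begin{theorem}\label{thm_main}
Assume Hypothesis~\ref{hyp} and $\Gamma>0$. Let $\omega$ be a real Borel function which is smooth near $\lambda_0$ with $\omega'(\lambda_0)>0$, and set
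\[
\Theta_\eps:=\omega(\lambda_0)+\eps\,\omega'(\lambda_0)\Lambda .
\]
Then there are $\eps_0>0$ and an open interval $I\ni\lambda_0$ with the following properties.
\begin{itemize}
\item[(i)] For $\eps\in(0,\eps_0)$ the spectrum of $T_\eps$ contains $I$ and is purely absolutely continuous in $I$.
\item[(ii)] For every $\beta\in(0,1)$ there is $C>0$ such that
\begin{equation}\label{law}
\sup_{t\ge0}\bigl\|\Pi e^{-it\omega(T_\eps)}\varphi-e^{-it\Theta_\eps}\varphi\bigr\|\le C\eps^\beta\|\varphi\|,\qquad\varphi\in\E,\ \eps\in(0,\eps_0).
\end{equation}
Moreover, for every $f\in V$ one has $\Pi e^{-it\omega(T_\eps)}f-e^{-it\Theta_\eps}\Pi f\to0$ as $\eps\to0+$, uniformly in $t\ge0$.
\item[(iii)] For $\varphi\in\E$ the field $e_\eps(t):=e^{-it\omega(T_\eps)}\varphi-e^{-it\Theta_\eps}\varphi$ satisfies
\[
\lim_{\eps\to0+}\ \sup_{t\ge0}\bigl(\|(\rho_\eps-\lambda_0)e_\eps(t)\|_{L^2}+\|\curl e_\eps(t)\|_{L^2}\bigr)=0 .
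\]
\end{itemize}
\end{theorem}

The evolution is unitary. Hence (iii) says that, for any $r>0$, the energy lost by the mode is asymptotically contained in the set $\{|\rho_\eps-\lambda_0|<r\}$, which has thickness $O(r\eps)$.

The second main result provides the quasi-modes. We call $f\in V$ an \emph{external source} if $\spf fv=(F,v)_{L^2}$ for all $v\in V$, with some $F\in L^2$ vanishing in $S_\eps$.

\begin{theorem}\label{thm_poles}
Assume Hypothesis~\ref{hyp}, and suppose that $N$ extends continuously to a neighbourhood of $\mathcal R$ in $\Sigma\times\C$, holomorphically in $s$. Then there are $\eps_0>0$ and a disc $\mathbb D$ centred at $\lambda_0$ such that the following holds for $\eps\in(0,\eps_0)$.

The function $\Pi(T_\eps-z)^{-1}|_\E$ extends from $\im z>0$ to a meromorphic function in $\mathbb D$. Its poles, counted as zeros of the determinant of its inverse, are exactly $m$ points
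\[
z_j(\eps)=\lambda_0+\eps\mu_j+o(\eps),\qquad j=1,\dots,m,
\]
where $\mu_1,\dots,\mu_m$ are the eigenvalues of $\Lambda$. If $\mu_j$ is semisimple, the remainder is $O(\eps^{1+\beta})$ for every $\beta<1$. For external sources $f,g$ the function $\spf{(T_\eps-z)^{-1}f}{g}$ also extends meromorphically to $\mathbb D$, and it has no other poles.
\end{theorem}

Analyticity is required only near the resonant set, so the linear and sinusoidal profiles of the physics literature are admitted. In the usual physical situation the remaining assumptions hold automatically. Let $E_\Omega$ be the lowest eigenvalue of the Dirichlet Laplacian in $\Omega$.

\begin{corollary}\label{cor}
Let $\rho_->\rho_+\ge0$, let $N$ be smooth with $\partial_sN<0$ for $|s|<1$, and let $N(\cdot,0)=\rho_*$. In case \textup{(M)} assume also that the components of $\Omega$ are simply connected and that
\begin{equation}\label{cutoff}
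k^2(\rho_--\rho_+)\le\rho_+E_\Omega .
\end{equation}
Then Theorem~\ref{thm_main} applies to every $\lambda_0\in\sigma(T_0)\cap(\rho_+,\rho_-)$ with $\lambda_0\ne\rho_*$. If $\lambda_0$ is simple with normalized eigenfunction $\varphi$, then in both models the damping rate $\gamma_\eps:=-\im\Theta_\eps$ is given by
\begin{equation}\label{rate}
\frac{\gamma_\eps}{|\omega(\lambda_0)|}=\frac{\pi\eps}{2\lambda_0}\int_\Sigma\frac{|D\varphi(y)|^2}{|\partial_sN(y,s_y)|}\,d\sigma(y)>0,\qquad\text{where } N(y,s_y)=\lambda_0 .
\end{equation}
\end{corollary}

We close the introduction with an outline of the proof. Section~\ref{sec_pre} collects facts on the layer and on $T_0$. The central estimate is Proposition~\ref{prop_conc}: approximate eigenfunctions of $T_\eps$ which are orthogonal to $\E$ concentrate at the resonant surface, on a scale smaller than $\eps$. It rests on a one-dimensional inequality proved in Appendix~\ref{app}. As a consequence, a shift of size $\eps$ in the normal direction has a positive commutator in the sense of Mourre \cite{M81}, with constants independent of $\eps$. Normal shifts in rescaled tubular coordinates were used to obtain operator bounds independent of the thickness in \cite{BHS23}, for Dirac operators with squeezed potentials. To pass from the commutator to resolvent bounds we adapt the differential inequality of \cite{JMP84} and, in the analytic case, the distortion technique of \cite{H86}. These bounds allow us to compute the limit of an effective $m\times m$ matrix away from the real axis and then to carry it to the real axis. In Section~\ref{sec_proof} the main results are deduced from this matrix, in the spirit of \cite{CGH06}.

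\subsection*{Notations}
Inner products are linear in the first argument, and $u\cdot v=\sum_j u_jv_j$. For a bounded operator $A$ we write $\im A=\frac1{2i}(A-A^*)$. In case (P) all terms containing $\curl$ are to be read as zero. Positive constants $c,C$ do not depend on $\eps$ and may change from line to line, and $\eps$ is always sufficiently small. We abbreviate
\[
a_\eps:=\rho_\eps-\lambda_0,\qquad w:=N-N_0,\qquad w_\eps:=\rho_\eps-\rho_0,\qquad W_\eps:=T_\eps-T_0 .
\]

\section{Preliminaries}\label{sec_pre}

In this section we first record some elementary estimates in the layer and then discuss the operator with a sharp interface. Hypothesis~\ref{hyp} is assumed from now on, except in Lemma~\ref{lem_ess}.

\subsection{The layer and the space $V$}
Fix $\tau_0>0$ such that $(y,\tau)$ are smooth coordinates in $S_{2\tau_0}$. The volume element is $(1+O(\tau))\,d\sigma\,d\tau$. Functions on $\Sigma$ are extended constantly along the normals, and $s=\tau/\eps$.

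Choose $r_0\in(0,1)$ so small that the closure of $\mathcal N:=\{|N-\lambda_0|<r_0\}$ is a compact subset of $\{0<|s|<1\}$, near which $N$ is smooth and $\partial_sN\ne0$. For fixed $y$, the set $\{s:(y,s)\in\mathcal N\}$ consists of intervals on which $N$ runs monotonically between $\lambda_0-r_0$ and $\lambda_0+r_0$. Their number is bounded because $N$ is Lipschitz. Hence
\begin{equation}\label{level}
\bigl|\{s:|N(y,s)-\lambda_0|<r\}\bigr|\le Cr,\qquad y\in\Sigma,\ 0<r\le r_0 .
\end{equation}

Let $\mathcal B$ be a fixed ball containing $\overline{S_{2\tau_0}}$. Every $u\in V$ has an $L^2$-orthogonal Helmholtz decomposition
\begin{equation}\label{helm}
u=\nabla p+h,\qquad\dv h=0,\qquad\|p\|_{H^1(\mathcal B)}+\|h\|_{H^1(\R^d)}\le C\|u\|,
\end{equation}
where $p$ has mean zero on $\mathcal B$, and $h=0$ in case (P). The trace theorem on the surfaces parallel to $\Sigma$ gives, for $0<\delta\le\tau_0$,
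\begin{equation}\label{thin}
\|f\|_{L^2(S_\delta)}\le C\delta^{1/2}\|f\|_{H^1(\mathcal B)},\qquad\|f\|_{L^1(S_\delta)}\le C\delta\|f\|_{H^1(\mathcal B)} .
\end{equation}

\subsection{The sharp interface}

\begin{lemma}\label{lem_ess}
The essential spectrum of $T_0$ is contained in $\{\rho_+,\rho_*,\rho_-\}$ in case \textup{(P)}, and in $[0,\rho_+]\cup\{\rho_*,\rho_-\}$ in case \textup{(M)}.
\end{lemma}

\begin{proof}
In case (P) this is the classical consequence of the compactness of the Neumann--Poincar\'e operator on a smooth boundary; see \cite{G14,KPS07}. In case (M), the space $V$ is the orthogonal sum of the gradient fields and the divergence free fields. The operator \eqref{T} with the constant density $\rho_+$ leaves both summands invariant, and its spectrum lies in $[0,\rho_+]$. On the second summand, restriction to $\Omega$ is a compact map into $L^2(\Omega)$. So $T_0$ is a compact perturbation of the orthogonal sum of the operator of case (P) and an operator with spectrum in $[0,\rho_+]$.
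\end{proof}

\begin{lemma}\label{lem_reg}
Every $\varphi\in\E$ is smooth up to $\Sigma$ from both sides. On each side it satisfies $\dv\varphi=0$ and $(\Delta+c_\pm)\varphi=0$ with constants $c_\pm$. The quantities $\varphi_\parallel$ and $D\varphi$ do not depend on the side, and
\begin{equation}\label{WPi}
\|W_\eps\Pi\|=\|\Pi W_\eps\|\le C\eps^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Testing the eigenvalue equation with gradients gives $\dv(a_0\varphi)=0$, where $a_0=\rho_0-\lambda_0$. In case (P) we have $\varphi=\nabla f$ with $\dv(a_0\nabla f)=0$. In case (M), the function $f=\curl\varphi$ satisfies $a_0\varphi=\lambda_0k^{-2}(\partial_2f,-\partial_1f)$. Thus $f\in H^1(\R^2)$ and $\dv(a_0^{-1}\nabla f)=-k^2\lambda_0^{-1}f$.

In both cases $f$ solves $\dv(\alpha\nabla f)=\mathrm{const}\cdot f$, where $\alpha$ takes nonzero constant values $\alpha_\pm$ on the two sides. Moreover $\alpha_++\alpha_-\ne0$, because $\lambda_0\ne\rho_*$. This transmission problem is elliptic. Indeed, the Dirichlet-to-Neumann maps $A_\pm$ of the Laplacian on the two halves of $S_{\tau_0}$ are pseudodifferential operators on $\Sigma$ with principal symbol $|\xi|$, so $\alpha_+A_++\alpha_-A_-$ is elliptic of order one. If $f\in H^n$ on both halves, then the continuity of $\alpha\partial_\nu f$ gives $(\alpha_+A_++\alpha_-A_-)(f|_\Sigma)\in H^{n+1/2}(\Sigma)$. Hence $f|_\Sigma\in H^{n+3/2}(\Sigma)$ and $f\in H^{n+2}$ on both halves. Iteration proves smoothness.

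The equations on each side follow from those above. The transmission conditions express $\curl\varphi\in L^2$ and $\dv(a_0\varphi)=0$. Finally, $\|W_\eps\varphi\|\le\|w_\eps\varphi\|_{L^2}\le C\eps^{1/2}\|\varphi\|$.
\end{proof}

\begin{lemma}\label{lem_pos}
In case \textup{(P)} one has $\Gamma>0$. The same holds in case \textup{(M)} if $\rho_->\rho_+$, the components of $\Omega$ are simply connected, and \eqref{cutoff} is satisfied.
\end{lemma}

\begin{proof}
For every $y$ the sum in \eqref{Gamma} has at least one term. So $\spf{\Gamma\varphi}\varphi=0$ implies $\varphi^\pm\cdot\nu=0$, and then $\dv\varphi=0$ in $\R^d$. In case (P) this gives $\varphi=0$.

In case (M) we can write $\varphi=(\partial_2g,-\partial_1g)$ in $\Omega$ with $g\in H^2(\Omega)\cap H_0^1(\Omega)$. Therefore $\|\curl\varphi\|^2_{L^2(\Omega)}\ge E_\Omega\|\varphi\|^2_{L^2(\Omega)}$. The identity $\spf{T_0\varphi}\varphi=\lambda_0\|\varphi\|^2$ now yields
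\[
(\rho_--\lambda_0)\|\varphi\|^2_{L^2(\Omega)}\ge(\lambda_0-\rho_+)\|\varphi\|^2_{L^2(\R^2\setminus\Omega)}+\lambda_0k^{-2}E_\Omega\|\varphi\|^2_{L^2(\Omega)} .
\]
By \eqref{cutoff} and $\lambda_0>\rho_+$ we have $\rho_--\lambda_0<\lambda_0k^{-2}E_\Omega$. Hence $\varphi=0$.
\end{proof}

\section{Resolvent estimates independent of the thickness}

It is convenient to move the eigenvalue $\lambda_0$ out of the way. We therefore study
\[
H_\eps:=T_\eps+\Pi,\qquad R_\eps(z):=(H_\eps-z)^{-1},
\]
and note that $H_0-\lambda_0$ is boundedly invertible. Section~\ref{sec_conc} contains the concentration estimate. It is used in Sections~\ref{sec_def} and~\ref{sec_bv} to control $R_\eps(z)$ up to the real axis. In Section~\ref{sec_eff} we return to $T_\eps$.

\subsection{Concentration at the resonant surface}\label{sec_conc}

\begin{proposition}\label{prop_conc}
For every $\delta>0$ there are $C_\delta,\eps_\delta>0$ such that
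\[
\|a_\eps u\|_{L^2}^2+\|\curl u\|_{L^2}^2\le\delta\|u\|^2+C_\delta\|(H_\eps-\lambda_0)u\|^2,\qquad u\in V,\ 0<\eps<\eps_\delta .
\]
\end{proposition}

\begin{proof}
By the usual contradiction argument it suffices to consider a sequence $\eps\to0$ and fields $u=u_\eps$ with $\|u\|=1$ and $(H_\eps-\lambda_0)u\to0$, and to show that the left hand side tends to zero. Since $\Pi(H_\eps-\lambda_0)u=\Pi u+\Pi W_\eps u$, it follows from \eqref{WPi} that $\Pi u\to0$. Hence
\[
f:=(T_\eps-\lambda_0)u\to0 .
\]
We treat the layer in \textit{Step~1}, its complement in \textit{Step~2}, and the curl in \textit{Step~3}.

\textit{Step~1.} We show that $\|a_\eps u\|_{L^2(S_\eps)}\to0$. Write $u=\nabla p+h$ as in \eqref{helm}. Testing the definition of $f$ with gradients gives
\[
\dv(a_\eps\nabla p-F)=0,\qquad F:=f-a_\eps h .
\]
By \eqref{thin}, the functions $F$, $h$ and $p$ tend to zero in $L^2(S_{R\eps})$ for every fixed $R$.

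Fix $\delta'>0$ and let $R$ and $C_1$ be given by Lemma~\ref{lem_1d} for this number. For small $\mu>0$ choose finitely many real $\chi_j\in C^\infty(\Sigma)$ with $\sum_j\chi_j^2=1$, each supported in a geodesic ball of radius $\mu$ around a point $y_j$. In this step the constants $C$ do not depend on $\delta'$ and $\mu$, whereas the terms $o(1)$ may. In $S_{R\eps}$ the function $p_j:=\chi_jp$ satisfies
\begin{equation}\label{loc}
\dv(a_\eps\nabla p_j)=\dv(\chi_jF+a_\eps p\nabla\chi_j)+g_j,\qquad g_j:=\nabla\chi_j\cdot(a_\eps\nabla p-F).
\end{equation}

We write \eqref{loc} in the coordinates $(x',\tau)$, where $x'\in\R^{d-1}$ are normal coordinates on $\Sigma$ at $y_j$. On the support of $p_j$ the Euclidean metric is $I+O(\mu+R\eps)$, and $a_\eps=a_j+O(\mu)$ with $a_j(\tau):=N(y_j,\tau/\eps)-\lambda_0$. The term $g_j$, multiplied by the volume density, is bounded in $L^2$. It is therefore the $\tau$-derivative of a function whose $L^2$-norm over $|\tau|<R\eps$ is $O(\eps)$. In the flat slab $\mathcal S:=\R^{d-1}\times(-R\eps,R\eps)$, with the flat gradient and divergence, we thus obtain
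\[
\dv(a_j\nabla p_j-F_j)=0,\qquad\|F_j\|_{L^2(\mathcal S)}\le C\mu\|\chi_j\nabla p\|_{L^2(S_{R\eps})}+o(1).
\]

Take the Fourier transform in $x'$ and write $F_j=(F_j',F_{j,d})$. For almost every $\xi$, the functions
\[
v(s)=\eps^{-1}\widehat p_j(\xi,\eps s),\qquad f_1(s)=\widehat F_{j,d}(\xi,\eps s),\qquad f_2(s)=-i\tfrac{\xi}{|\xi|}\cdot\widehat F_j'(\xi,\eps s)
\]
satisfy \eqref{ode} with $y=y_j$ and $\kappa=\eps|\xi|$. Lemma~\ref{lem_1d} and Plancherel's theorem give
\[
\int_{|\tau|<\eps}a_j^2|\nabla p_j|^2\,dx'd\tau\le\delta'\|\nabla p_j\|^2_{L^2(\mathcal S)}+C_1\|F_j\|^2_{L^2(\mathcal S)} .
\]
Now $\nabla p_j=\chi_j\nabla p+o(1)$ in $L^2(S_{R\eps})$, and $\sum_j\|\chi_j\nabla p\|^2_{L^2(S_{R\eps})}\le1$. Summation over $j$ yields
\[
\limsup_{\eps\to0}\|a_\eps\nabla p\|^2_{L^2(S_\eps)}\le C(\delta'+\mu^2+C_1\mu^2).
\]
Let first $\mu\to0$ and then $\delta'\to0$. As $h\to0$ in $L^2(S_\eps)$, the claim follows.

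\textit{Step~2.} We show that $\|u\|_{L^2(\R^d\setminus S_\eps)}\to0$. Let $g\in V$ be defined by $\spf g{\tilde v}=\int_{\R^d\setminus S_\eps}u\cdot\overline{\tilde v}\,dx$ for $\tilde v\in V$, and put $v:=(H_0-\lambda_0)^{-1}g$. Then $\|v\|\le C$ and
\begin{equation}\label{dual}
\|u\|^2_{L^2(\R^d\setminus S_\eps)}=\spf v{(H_0-\lambda_0)u}=o(1)-\int_{S_\eps}w_\eps\,v\cdot\overline u\,dx .
\end{equation}
Test the equation for $v$ with $\nabla\zeta$, where $\zeta\in C_c^\infty(S_\eps\setminus\Sigma)$. Since $\dv\Pi v=0$ off $\Sigma$, we find $\dv v=0$ in $S_\eps\setminus\Sigma$. So in the decomposition $v=\nabla q+\tilde h$ from \eqref{helm}, the function $q$ is harmonic in $S_\eps\setminus\Sigma$.

For $0<r\le r_0$ let $Z_r:=\{|a_\eps|<r\}$. For $x\in Z_r$ the ball $B(x,c\eps)$ lies in $S_\eps\setminus\Sigma$. By \eqref{level}, every ball of radius $c\eps$ meets $Z_r$ in a set of measure at most $Cr\eps^d$. The mean value inequality and Fubini's theorem give
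\[
\int_{Z_r}|\nabla q|^2dx\le C\eps^{-d}\int_{Z_r}\int_{B(x,c\eps)}|\nabla q(\tilde x)|^2\,d\tilde x\,dx\le Cr .
\]
We split the last integral in \eqref{dual} into the parts over $Z_r$ and $S_\eps\setminus Z_r$. With \eqref{thin} for $\tilde h$, its modulus is at most
\[
C(r^{1/2}+\eps^{1/2})+Cr^{-1}\|a_\eps u\|_{L^2(S_\eps)} .
\]
By \textit{Step~1} the claim follows if we let $\eps\to0$ and then $r\to0$.

\textit{Step~3.} So far we know $\|a_\eps u\|_{L^2}\to0$. In case (M) we have $\lambda_0>0$ and
\[
\lambda_0k^{-2}\|\curl u\|^2_{L^2}=\int a_\eps|u|^2dx-\spf fu\to0 .
\]
This completes the proof.
\end{proof}

\subsection{The normal shift}\label{sec_def}

Choose a real $\chi\in C_c^\infty(\mathcal N)$ with $\chi\,\partial_sN>0$ on $\mathcal R$, and consider the vector field
\[
X(y+\tau\nu(y)):=\eps\,\chi(y,\tau/\eps)\,\nu(y).
\]
It is supported in $S_\eps\setminus\Sigma$, and $|\partial^\alpha X|\le C_\alpha\eps^{1-|\alpha|}$. Let $\Phi_\theta$ be its flow and $J_\theta$ the Jacobi matrix of $\Phi_\theta$. We set
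\[
U_\theta u:=(J_\theta^{-T}u)\circ\Phi_\theta^{-1}.
\]
Then $U_\theta\nabla p=\nabla(p\circ\Phi_\theta^{-1})$, and $\curl U_\theta u=(\curl u/\det J_\theta)\circ\Phi_\theta^{-1}$ for $d=2$. So $(U_\theta)_{\theta\in\R}$ is a group of bounded operators in $V$.

Put $K(\theta,z):=U_\theta^*(H_\eps-z)U_\theta$ and $A_\theta:=(\det J_\theta)J_\theta^{-1}J_\theta^{-T}$. A change of variables gives
\begin{equation}\label{K}
\begin{split}
\spf{K(\theta,z)u}v={}&\int(\rho_\eps\circ\Phi_\theta-z)A_\theta u\cdot\overline v\,dx\\
&-\frac z{k^2}\int\frac{\curl u\ \overline{\curl v}}{\det J_\theta}\,dx+\spf{U_\theta^*\Pi U_\theta u}v .
\end{split}
\end{equation}
In the same way, if $\spf fv=(F,v)_{L^2}+(G,\curl v)_{L^2}$ for all $v\in V$, then
\begin{equation}\label{Uf}
\spf{U_\theta^*f}v=\bigl((\det J_\theta)J_\theta^{-1}(F\circ\Phi_\theta),v\bigr)_{L^2}+(G\circ\Phi_\theta,\curl v)_{L^2}.
\end{equation}

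The flow preserves $\supp X$ and is the identity outside this set, which has measure $O(\eps)$. On $\supp X$ the functions $\rho_\eps$, $w_\eps$, the Jacobi matrix of $X$, and all $\varphi\in\E$ are smooth, and their iterated derivatives along $X$ are bounded uniformly in $\eps$. Consequently $U_\theta^*\varphi$, $U_\theta^*W_\eps\varphi$ and $K(\theta,z)$ are $C^\infty$ in $\theta$ with respect to the norm. For $|\theta|\le1$, bounded $z$, normalized $\varphi\in\E$, and $n\ge0$ we have
\begin{equation}\label{smooth}
\|\partial_\theta^nK(\theta,z)\|\le C_n,\qquad\|\partial_\theta^{n+1}U_\theta^*\varphi\|+\|\partial_\theta^nU_\theta^*W_\eps\varphi\|\le C_n\eps^{1/2}.
\end{equation}

\begin{lemma}\label{lem_inv}
There are $\delta_1,\eta_1,c_1,C>0$ such that, for all small $\eps$, the operator $K(0,z)-i\eta\,\partial_\theta K(0,z)$ has an inverse of norm at most $C/\eta$ whenever
\begin{equation}\label{region}
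0<\eta\le\eta_1,\qquad|z-\lambda_0|<\delta_1,\qquad\im z>-c_1\eta .
\end{equation}
\end{lemma}

\begin{proof}
Write $K:=H_\eps-\lambda_0$, $K':=\partial_\theta K(0,\lambda_0)$, and $\zeta:=z-\lambda_0$. Both $K$ and $K'$ are self-adjoint. As $X\cdot\nabla\rho_\eps=\chi\,\partial_sN$ is positive on the compact set $\mathcal R$, there is $c_1>0$ with
\[
X\cdot\nabla\rho_\eps\ge4c_1-Ca_\eps^2\qquad\text{in }\R^d .
\]
Differentiating \eqref{K}, and using \eqref{smooth} for its last term, we obtain
\[
\spf{K'u}u\ge4c_1\|u\|^2-C\|a_\eps u\|_{L^2}\|u\|-C\|\curl u\|_{L^2}^2-C\eps^{1/2}\|u\|^2 .
\]
By Young's inequality and Proposition~\ref{prop_conc} this implies, for small $\eps$,
\begin{equation}\label{mourre}
\spf{K'u}u\ge3c_1\|u\|^2-C\|Ku\|^2 .
\end{equation}

Let $f=(K-\zeta-i\eta K')u$. Then $\|Ku\|\le\|f\|+C(\delta_1+\eta_1)\|u\|$. If $\delta_1$ and $\eta_1$ are small, \eqref{mourre} gives
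\[
\|f\|\|u\|\ge-\im\spf fu=\im\zeta\,\|u\|^2+\eta\spf{K'u}u\ge c_1\eta\|u\|^2-C\eta\|f\|^2 .
\]
Hence $\|u\|\le C\eta^{-1}\|f\|$. The same argument applies to the adjoint, so $K-\zeta-i\eta K'$ has an inverse of norm at most $C/\eta$. The operator in the lemma differs from this one by $i\eta\zeta\,\partial_\theta(U_\theta^*U_\theta)|_{\theta=0}$, which has norm at most $C\eta\delta_1$. After decreasing $\delta_1$, a Neumann series finishes the proof.
\end{proof}

\subsection{Boundary values and continuation of $R_\eps(z)$}\label{sec_bv}

Let $\delta_0:=\frac12\min\{\delta_1,1\}$ and
\[
\mathbb D_+:=\{z:|z-\lambda_0|<\delta_0,\ \im z>0\}.
\]
We call $f\in V$ \emph{regular} if $\theta\mapsto U_\theta^*f$ is $C^\infty$, and we then put $|f|_n:=\max_{j\le n}\|\partial_\theta^jU_\theta^*f|_{\theta=0}\|$.

\begin{proposition}\label{prop_lap}
For regular $f,g$, all $j\ge0$ and all small $\eps$ one has
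\[
\bigl|\partial_z^j\spf{R_\eps(z)f}g\bigr|\le C_j|f|_{j+3}|g|_{j+3},\qquad z\in\mathbb D_+ .
\]
\end{proposition}

\begin{proof}
Put $n=j+2$. For a smooth function $Y(\theta)$ with values in a Banach space define $Y_\eta(\theta):=\sum_{l=0}^n\frac{(-i\eta)^l}{l!}Y^{(l)}(\theta)$. Then
\begin{equation}\label{dbar}
(\partial_\eta+i\partial_\theta)Y_\eta=\frac{i(-i\eta)^n}{n!}Y^{(n+1)} .
\end{equation}
We apply this to $K(\theta,z)$, to $f(\theta):=U_\theta^*f$, and to the linear functional $g(\theta):=\spf\cdot{U_\theta^*g}$. The operator $K_\eta(0,z)$ differs from that in Lemma~\ref{lem_inv} by $O(\eta^2)$. After decreasing $\eta_1$, depending on $n$, it therefore has an inverse of norm at most $C/\eta$ in the region \eqref{region}. The group property gives
\[
K_\eta(\theta,z)=U_\theta^*K_\eta(0,z)U_\theta,\qquad f_\eta(\theta)=U_\theta^*f_\eta(0),\qquad g_\eta(\theta)=g_\eta(0)\circ U_\theta .
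\]
Thus the function
\[
\mathcal F_\eta(z):=g_\eta(\theta)\bigl(K_\eta(\theta,z)^{-1}f_\eta(\theta)\bigr)
\]
does not depend on $\theta$, and we may compute $\partial_\eta\mathcal F_\eta$ as $(\partial_\eta+i\partial_\theta)\mathcal F_\eta$ at $\theta=0$. By \eqref{dbar} and \eqref{smooth},
\[
|\partial_\eta\mathcal F_\eta(z)|\le C\eta^{n-2}|f|_{n+1}|g|_{n+1}
\]
in the region \eqref{region}. There $\partial_\eta\mathcal F_\eta$ is holomorphic in $z$. Cauchy's estimate on discs of radius $c\eta$ yields $|\partial_z^j\partial_\eta\mathcal F_\eta|\le C|f|_{n+1}|g|_{n+1}$ on $\mathbb D_+$, and $\partial_z^j\mathcal F_{\eta_1}$ obeys a bound of the same form. As $\eta\to0+$, $\mathcal F_\eta(z)$ converges to $\spf{R_\eps(z)f}g$, locally uniformly in $\mathbb D_+$. Integration over $\eta\in(0,\eta_1)$ proves the claim.
\end{proof}

\begin{proposition}\label{prop_an}
Under the assumptions of Theorem~\ref{thm_poles} there is a disc $\mathbb D$ centred at $\lambda_0$ and independent of $\eps$ with the following property. If each of $f,g$ is an external source or belongs to $\E$ or to $W_\eps\E$, then $\spf{R_\eps(z)f}g$ extends holomorphically from $\im z>0$ to $\mathbb D$. For $f=W_\eps\varphi$ and $g=W_\eps\psi$ with $\varphi,\psi\in\E$, the extension is bounded by $C\eps\|\varphi\|\|\psi\|$.
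\end{proposition}

\begin{proof}
We may assume that $\overline{\mathcal N}$ lies in the domain of the extension of $N$. In this proof we replace the flow by $\Phi_\theta(x):=x+\theta X(x)$, which is a diffeomorphism for small real $\theta$. Formulas \eqref{K} and \eqref{Uf} remain valid, and $\partial_\theta K(0,z)$ does not change.

Now $J_\theta$ is affine in $\theta$, and $\rho_\eps\circ\Phi_\theta=N(y,s+\theta\chi(y,s))$ on $\supp X$. By Lemma~\ref{lem_reg}, the components of $\varphi\in\E$, the function $\curl\varphi$, and their complex conjugates are bounded solutions of a Helmholtz equation in $B(x,c\eps)$, $x\in\supp X$. By rescaling and interior analyticity, they have uniformly bounded holomorphic extensions to complex balls of radius $c'\eps$ around these points. For an external source, $U_\theta^*f=f$.

It follows that $K(\theta,z)$, $f(\theta)=U_\theta^*f$ and $g(\theta)=\spf\cdot{U_\theta^*g}$ extend holomorphically to a disc $|\theta|<\theta_0$ independent of $\eps$. The extension of $K$ is uniformly bounded, and that of $f(\theta)$ is $O(\eps^{1/2})$ for $f=W_\eps\varphi$; likewise for $g$. By Lemma~\ref{lem_inv}, after decreasing $\eta_1$, we have $\|K(-i\eta,z)^{-1}\|\le C/\eta$ in the region \eqref{region}.

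For fixed $z\in\mathbb D_+$, the function $g(\theta)\bigl(K(\theta,z)^{-1}f(\theta)\bigr)$ is thus holomorphic in $\theta$ near the segment $[0,-i\eta_1]$. It equals $\spf{R_\eps(z)f}g$ for small real $\theta$, and hence also for $\theta=-i\eta_1$. At this value of $\theta$ it is holomorphic in $z$, with the stated bound, for $|z-\lambda_0|<\min\{\delta_0,c_1\eta_1\}$.
\end{proof}

\subsection{The effective matrix}\label{sec_eff}

For $z\in\mathbb D_+$ define an operator in $\E$ by
\[
M_\eps(z):=\eps^{-1}\Pi\bigl(W_\eps-W_\eps R_\eps(z)W_\eps\bigr)\big|_\E .
\]
By \eqref{smooth} and Proposition~\ref{prop_lap}, each derivative of $M_\eps$ is bounded in $\mathbb D_+$, uniformly in $\eps$. In particular, $M_\eps$ extends to the closure of $\mathbb D_+$.

\begin{proposition}\label{prop_M}
For every $\beta\in(0,1)$ there is $C>0$ such that
\[
\|M_\eps(z)-\Lambda\|\le C(|z-\lambda_0|+\eps^\beta),\qquad z\in\overline{\mathbb D_+}.
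\]
\end{proposition}

\begin{proof}
For $\varphi\in\E$ write $\varphi^s:=\varphi^\pm$ if $\pm s>0$. For $\im z>0$ define $M_0(z)$ by
\[
\spf{M_0(z)\varphi}\psi:=\int_\Sigma\int_{-1}^1\Bigl(w\,\varphi^s\cdot\overline{\psi^s}-\frac{w^2}{N-z}(\varphi^s\cdot\nu)\overline{(\psi^s\cdot\nu)}\Bigr)ds\,d\sigma .
\]
With $a=N-\lambda_0$ and $b=N_0-\lambda_0$ we have $w=a-b$, $\varphi^s=\varphi_\parallel+b^{-1}(D\varphi)\nu$, and
\[
\frac1{b^2}\Bigl(w-\frac{w^2}{a-i0}\Bigr)=\frac1b-\frac1{a-i0}.
\]
So $M_0(\lambda_0+i0)=\Lambda$. We compare $M_\eps$ with $M_0$ away from the real axis in \textit{Step~1}, and at $\lambda_0$ in \textit{Step~2}.

\textit{Step~1.} Let $z\in\mathbb D_+$ and $\eta=\im z$. We claim that
\begin{equation}\label{off}
\|M_\eps(z)-M_0(z)\|\le C\eps\eta^{-5}.
\end{equation}
Let $\varphi,\psi\in\E$ be normalized, and choose $\vartheta\in C_c^\infty(-\tau_0,\tau_0)$ equal to one near zero. Put
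\[
h_\varphi(y,s):=\frac{w(y,s)\,\varphi^s(y)\cdot\nu(y)}{N(y,s)-z},\qquad
v_\varphi:=\nabla\Bigl(\eps\,\vartheta(\tau)\int_{-1}^{\tau/\eps}h_\varphi(y,s)\,ds\Bigr)\in V .
\]
The function $h_\varphi$ vanishes for $|s|>1$, and $|h_\varphi|+\eta|\nabla_yh_\varphi|\le C/\eta$. Hence $v_\varphi$ is supported in $S_{\tau_0}$, and
\begin{equation}\label{v}
v_\varphi=h_\varphi(y,\tau/\eps)\nu+O(\eps\eta^{-2})\ \text{ in }L^\infty,\qquad\|v_\varphi\|_{L^1}+\|\Pi v_\varphi\|\le C\eps\eta^{-2}.
\end{equation}
Let $r_\varphi:=W_\eps\varphi-(H_\eps-z)v_\varphi$. In $S_\eps$ we have $\varphi=\varphi^s+O(\eps)$. Since $\curl v_\varphi=0$, the choice of $h_\varphi$ gives
\begin{equation}\label{res}
\spf{r_\varphi}u=\int_{S_\eps}w_\eps\,\varphi_\parallel\cdot\overline u\,dx+\int_{S_{\tau_0}}e\cdot\overline u\,dx-\spf{\Pi v_\varphi}u,\qquad|e|\le C\eps\eta^{-2},
\end{equation}
for all $u\in V$. In the first integral we insert $u=\nabla p+h$ from \eqref{helm}. The field $w_\eps\varphi_\parallel$ is tangent to the parallel surfaces and uniformly Lipschitz along them. Integration by parts on these surfaces and \eqref{thin} bound this integral by
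\[
C\bigl(\|p\|_{L^1(S_\eps)}+\|h\|_{L^1(S_\eps)}\bigr)\le C\eps\|u\| .
\]
Therefore $\|r_\varphi\|\le C\eps\eta^{-2}$.

Define $v_\psi$ and $r_\psi$ in the same way, with $\overline z$ in place of $z$. Then
\[
\spf{R_\eps(z)W_\eps\varphi}{W_\eps\psi}=\spf{v_\varphi}{W_\eps\psi}+\spf{r_\varphi}{v_\psi}+\spf{r_\varphi}{R_\eps(\overline z)r_\psi}.
\]
The last term is $O(\eps^2\eta^{-5})$. The middle term is $O(\eps^2\eta^{-4})$ by \eqref{v}, \eqref{res} and $\varphi_\parallel\cdot\nu=0$. Finally,
\begin{align*}
\spf{v_\varphi}{W_\eps\psi}&=\eps\int_\Sigma\int_{-1}^1w\,h_\varphi\,\overline{\psi^s\cdot\nu}\,ds\,d\sigma+O(\eps^2\eta^{-2}),\\
\spf{W_\eps\varphi}\psi&=\eps\int_\Sigma\int_{-1}^1w\,\varphi^s\cdot\overline{\psi^s}\,ds\,d\sigma+O(\eps^2).
\end{align*}
This proves \eqref{off}.

\textit{Step~2.} By \eqref{off}, $M_0$ is the locally uniform limit of $M_\eps$ in $\mathbb D_+$, so it inherits the bounds on the derivatives. Put $Y:=M_\eps-M_0$. For small $\eta$, Cauchy's estimate and \eqref{off} give $\|Y^{(j)}(\lambda_0+i\eta)\|\le C_j\eps\eta^{-5-j}$. Taylor's formula at $\lambda_0+i\eta$, with remainder of order $n$, then yields
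\[
\|M_\eps(\lambda_0)-\Lambda\|\le C_n(\eps\eta^{-5}+\eta^n).
\]
For $\eta=\eps^{1/(n+5)}$ and $n$ large this is $O(\eps^\beta)$. The uniform bound on $M_\eps'$ completes the proof.
\end{proof}

\section{Proof of the main results}\label{sec_proof}

We first express the resolvent of $T_\eps$ through $M_\eps$. Let $z\in\mathbb D_+$ and $\zeta:=1+\lambda_0-z$, so that $|\zeta|\ge\frac12$. Applying $(H_\eps-z)\Pi=\zeta\Pi+W_\eps\Pi$ on both sides of $R_\eps(z)$ we get
\[
\Pi R_\eps(z)|_\E=\zeta^{-1}\bigl(1-\eps\zeta^{-1}M_\eps(z)\bigr).
\]
The inverse of this matrix is $\zeta+\eps\Lambda_\eps(z)$, where $\Lambda_\eps:=M_\eps(1-\eps\zeta^{-1}M_\eps)^{-1}$. By Proposition~\ref{prop_M},
\begin{equation}\label{Leps}
\|\Lambda_\eps(z)-\Lambda\|\le C(|z-\lambda_0|+\eps^\beta),\qquad z\in\overline{\mathbb D_+}.
\end{equation}
Since $T_\eps=H_\eps-\Pi$, the second resolvent identity gives
\begin{equation}\label{fesh}
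G_\eps(z):=\Pi(T_\eps-z)^{-1}|_\E=\bigl(\lambda_0-z+\eps\Lambda_\eps(z)\bigr)^{-1}
\end{equation}
and
\begin{equation}\label{full}
(T_\eps-z)^{-1}=R_\eps(z)+R_\eps(z)\bigl(1+G_\eps(z)\bigr)\Pi R_\eps(z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
(i) By \eqref{Leps} and $\Gamma>0$ there is $\delta\in(0,\delta_0)$ such that $\im\Lambda_\eps(z)\le-c$ for small $\eps$, $|z-\lambda_0|\le\delta$ and $\im z\ge0$. Together with $\|\Lambda_\eps\|\le C$, this shows for these $z$ that
\begin{equation}\label{Gbound}
\|G_\eps(z)\|\le\frac C{|z-\lambda_0|+\eps}.
\end{equation}
Put $I:=(\lambda_0-\delta,\lambda_0+\delta)$. Let $f\in V$ be given by $\spf fv=(F,v)_{L^2}$ with $F\in C_c^\infty$. Such $f$ are dense in $V$, and they are regular by \eqref{Uf}, as are the elements of $\E$. For fixed $\eps$, Proposition~\ref{prop_lap}, \eqref{full} and \eqref{Gbound} show that $\spf{(T_\eps-z)^{-1}f}f$ stays bounded as $z$ approaches $I$ from above. So the spectrum in $I$ is purely absolutely continuous.

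If $E_\eps$ denotes the spectral measure of $T_\eps$, then $\Pi E_\eps(\cdot)|_\E$ has on $I$ the density
\begin{equation}\label{dens}
\frac1\pi\im G_\eps(\lambda)=-\frac\eps\pi\,G_\eps(\lambda)^*\bigl(\im\Lambda_\eps(\lambda)\bigr)G_\eps(\lambda)>0 .
\end{equation}
Hence $I\subset\sigma(T_\eps)$.

(ii) After decreasing $\delta$, the map $x=(\omega(\lambda)-\omega(\lambda_0))/\omega'(\lambda_0)$ is a diffeomorphism of $I$ onto an interval $I'\ni0$, with $\lambda-\lambda_0=x+O(x^2)$ and $d\lambda/dx=1+O(x)$. For $x\in\R$ let
\[
G^0(x):=(\eps\Lambda-x)^{-1},\qquad L(x):=\frac1\pi\im G^0(x)=\frac\eps\pi\,G^0(x)^*\,\Gamma\,G^0(x).
\]
As above, $\|G^0(x)\|\le C/(|x|+\eps)$. Closing the contour in the lower half plane, where $\eps\Lambda$ has its spectrum, we find
\begin{equation}\label{FT}
\int_\R e^{-itx}L(x)\,dx=e^{-it\eps\Lambda},\qquad t\ge0 .
\end{equation}
The resolvent identity, \eqref{Leps} and \eqref{Gbound} give, for $x\in I'$,
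\[
\|G_\eps(\lambda)-G^0(x)\|\le C\,\frac{x^2+\eps(|x|+\eps^\beta)}{(|x|+\eps)^2}\le C\,\frac{|x|+\eps^\beta}{|x|+\eps}.
\]
Using \eqref{dens} we conclude that
\[
\int_{I'}\Bigl\|\frac1\pi\im G_\eps(\lambda)\frac{d\lambda}{dx}-L(x)\Bigr\|dx\le C\eps\int_{I'}\frac{|x|+\eps^\beta}{(|x|+\eps)^2}\,dx\le C\eps^\beta .
\]
The tails are small: $\int_{\R\setminus I'}\|L\|\,dx\le C\eps$, and by \eqref{WPi}
\[
\|E_\eps(\R\setminus I)\Pi\|^2\le\delta^{-2}\|(T_\eps-\lambda_0)\Pi\|^2\le C\eps .
\]
Now \eqref{law} follows from the spectral theorem and \eqref{FT}, applied at time $\omega'(\lambda_0)t$.

For the second assertion, choose $g\in C_c^\infty(\R)$ with $g(\lambda_0)=1$ and $\supp g\cap\sigma(T_0)=\{\lambda_0\}$. Then $\|\Pi(1-g(T_\eps))\|\le C\|\Pi(T_\eps-\lambda_0)\|\to0$. Since $T_\eps\to T_0$ strongly, also $g(T_\eps)(1-\Pi)f\to0$. Hence $\Pi e^{-it\omega(T_\eps)}(1-\Pi)f\to0$ uniformly in $t$.

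(iii) Let $u(t):=e^{-it\omega(T_\eps)}\varphi$ and $v(t):=(1-\Pi)u(t)$. By (ii), $e_\eps(t)-v(t)\to0$ in $V$, uniformly in $t\ge0$. Moreover $\|v(t)\|\le\|\varphi\|$, and
\[
\|(H_\eps-\lambda_0)v(t)\|\le\|(T_\eps-\lambda_0)u(t)\|+\|W_\eps\Pi u(t)\|\le2\|W_\eps\Pi\|\|\varphi\|\le C\eps^{1/2}\|\varphi\| .
\]
The claim follows from Proposition~\ref{prop_conc} applied to $v(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_poles}]
By Proposition~\ref{prop_an}, the functions $M_\eps$ and $\Lambda_\eps$ extend holomorphically to $\mathbb D$ with uniform bounds. After shrinking $\mathbb D$, Cauchy's estimate shows that \eqref{Leps} holds in all of $\mathbb D$. Formula \eqref{fesh} provides the continuation of $G_\eps$. Its poles are the zeros of $\det(\lambda_0-z+\eps\Lambda_\eps(z))$, and they satisfy $|z-\lambda_0|\le C\eps$.

Write $z=\lambda_0+\eps\mu$. On bounded sets of $\mu$ we have $\Lambda_\eps(\lambda_0+\eps\mu)=\Lambda+O(\eps^\beta)$. By Rouch\'e's theorem there are exactly $m$ zeros, and in the variable $\mu$ they converge to the eigenvalues of $\Lambda$, counted with algebraic multiplicity. If $\mu_j$ is semisimple, then $\|(\Lambda-\mu)^{-1}\|\le C|\mu-\mu_j|^{-1}$ near $\mu_j$. A zero near $\mu_j$ must therefore satisfy $|\mu-\mu_j|\le C\eps^\beta$. The statement on external sources follows from \eqref{full} and Proposition~\ref{prop_an}.
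\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Lemma~\ref{lem_ess}, $\lambda_0$ is an isolated eigenvalue of finite multiplicity. The assumptions on $N$ imply the rest of Hypothesis~\ref{hyp}, and Lemma~\ref{lem_pos} gives $\Gamma>0$. In both models $\omega'(\lambda_0)=|\omega(\lambda_0)|/(2\lambda_0)$, so \eqref{rate} follows from \eqref{Gamma}.
\end{proof}

We end with a comparison to the classical formula and a comment on the assumptions.

\begin{remark}
Let $\Omega$ be a disc of radius $R$ in case (M), with the sinusoidal profile $N=\rho_*-\frac12(\rho_--\rho_+)\sin(\pi s/2)$ for $|s|\le1$. For the kink mode, $\Lambda$ is a scalar by symmetry. In the thin tube limit $kR\to0$ one has $\lambda_0\to\rho_*$, and the normalized eigenfunction becomes a uniform field in $\Omega$ and a dipole field outside, with $\int_\Sigma|D\varphi|^2d\sigma=(\rho_--\rho_+)^2/(8R)$. Inserting these values in \eqref{rate}, and writing $l=2\eps$, gives for the ratio of damping time and period
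\[
\frac{|\omega(\lambda_0)|}{2\pi\gamma_\eps}=\frac2\pi\,\frac Rl\,\frac{\rho_-+\rho_+}{\rho_--\rho_+},
\]
which is the formula of \cite{RR02}. Note that the limit $\eps\to0$ is taken first. Our constants depend on the distance from $\lambda_0$ to the rest of $\sigma(T_0)$, and no uniformity is claimed as $\lambda_0\to\rho_*$.

For the disc, \eqref{cutoff} is exactly the condition that there are no trapped axisymmetric (sausage) modes; cf.\ \cite{ER83}. Such modes have $D\varphi=0$, so the bound \eqref{cutoff} in Corollary~\ref{cor} cannot be improved in general. Theorem~\ref{thm_poles} does not require $\Gamma>0$ and applies to them as well.
\end{remark}

\appendix

\section{An estimate across the layer}\label{app}

Here we prove the inequality used in \textit{Step~1} of Proposition~\ref{prop_conc}. The parameter $\kappa$ is the tangential frequency in units of $1/\eps$, and it is essential that the constants do not depend on it.

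\begin{lemma}\label{lem_1d}
For every $\delta>0$ there are $R\ge2$ and $C_1>0$ with the following property. Let $y\in\Sigma$, $a:=N(y,\cdot)-\lambda_0$, and $\kappa\ge0$. If $v\in H^1(-R,R)$ and $f_1,f_2\in L^2(-R,R)$ satisfy
\begin{equation}\label{ode}
(av'-f_1)'=\kappa(\kappa av-f_2),
\end{equation}
then
\[
Q:=\int_{-1}^1a^2\bigl(|v'|^2+\kappa^2|v|^2\bigr)ds\le\delta E+C_1F,
\]
where $E:=\int_{-R}^R(|v'|^2+\kappa^2|v|^2)\,ds$ and $F:=\int_{-R}^R(|f_1|^2+|f_2|^2)\,ds$.
\end{lemma}

\begin{proof}
Let $\eta,\gamma\in(0,r_0)$ and $R\ge2$ be parameters. The constants $C$ below depend only on $N$ and $\lambda_0$. From $\|v\|_\infty^2\le(2R)^{-1}\|v\|_2^2+2\|v\|_2\|v'\|_2$ we get
\begin{equation}\label{sup}
\kappa^2\|v\|^2_\infty\le(R^{-1}+\kappa)E .
\end{equation}

\textit{Case $\kappa\le\eta$.} By \eqref{ode}, the function $g:=av'-f_1$ satisfies $\|g'\|_2^2\le C\eta^2(E+F)$. The coefficient $a$ has a zero in $(-1,1)$, so there is an interval $J\subset(-1,1)$ of length $\eta$ on which $|a|\le C\eta$. Thus $\|g\|^2_{L^2(J)}\le C\eta^2E+2F$, and
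\[
\|g\|^2_{L^\infty(-1,1)}\le2\eta^{-1}\|g\|^2_{L^2(J)}+4\|g'\|_2^2\le C(\eta E+\eta^{-1}F).
\]
Since $av'=g+f_1$, this and \eqref{sup} yield
\begin{equation}\label{low}
Q\le C(\eta+R^{-1})E+C\eta^{-1}F .
\end{equation}

\textit{Case $\kappa>\eta$.} Now $\|v\|_2^2\le\eta^{-2}E$, and $\|v\|_\infty^2\le2\eta^{-2}E$ by \eqref{sup}. Put
\[
\psi:=\max\{-1,\min\{1,a/\gamma\}\},\qquad\vartheta(s):=\min\Bigl\{1,\frac{R-|s|}{R-1}\Bigr\},\qquad\zeta:=\vartheta\psi v\in H_0^1(-R,R).
\]
Testing \eqref{ode} with $\zeta$ gives
\[
\int\vartheta\psi a\bigl(|v'|^2+\kappa^2|v|^2\bigr)ds=-\int a(\vartheta\psi)'v'\overline v\,ds+\int\bigl(f_1\overline{\zeta'}+\kappa f_2\overline\zeta\bigr)ds .
\]
As $\psi a=\min\{|a|,a^2/\gamma\}\ge ca^2$, the left hand side is at least $cQ$. The function $a\psi'$ is bounded by $C$ and vanishes outside $\{|a|\le\gamma\}$, a set of measure at most $C\gamma$ by \eqref{level}. Also $|\vartheta'|\le2/R$. So the first integral on the right is bounded by
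\[
C\gamma^{1/2}\|v\|_\infty\|v'\|_2+CR^{-1}\|v\|_2\|v'\|_2\le C\eta^{-1}(\gamma^{1/2}+R^{-1})E .
\]
Finally, $\|\zeta'\|_2+\kappa\|\zeta\|_2\le C(\gamma\eta)^{-1}E^{1/2}$. Therefore
\begin{equation}\label{high}
Q\le C\eta^{-1}(\gamma^{1/2}+R^{-1})E+C(\gamma\eta)^{-1}(EF)^{1/2}.
\end{equation}

Choose first $\eta$ small, and then $\gamma$ small and $R$ large. The lemma follows from \eqref{low}, \eqref{high} and Young's inequality.
\end{proof}

\end{document}
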